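\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A Logvinenko-Sereda theorem on convex bodies]{A Logvinenko-Sereda theorem for polynomials on arbitrary convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the measurable subsets of a convex body $K\subset\RR^d$ on which the $L^p$-norm, $0<p<\infty$, of every polynomial of degree $n$ is comparable to its norm on $K$. They are the sets that are thick at scale $1/n$ in a Dubiner-type metric. No regularity of the boundary is assumed. For a set of density $\gamma$ at scale $r$ we obtain the constant $(C/\gamma)^{C(1+nr)}$ with $C$ independent of $K$, and we show that this form is optimal for every $K$. As a consequence, we find the order of the logarithm of the Remez constant for every convex body. In dimension three this order need not be attained by polynomials of one linear form.

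The proof combines a complex Bernstein-type inequality and needle polynomials with Kovrijkine's local estimate.
\end{abstract}

\maketitle

\section{Introduction and main results}

One way to read the uncertainty principle is that a function with few frequencies cannot hide from a set that is spread out well enough. Given a space of such functions, one therefore asks for its \emph{dominating sets}, that is, the measurable sets $\omega$ for which the $L^p$-norm on $\omega$ controls the full norm. The book~\cite{HJ} gives an account of this circle of questions. For band-limited functions the answer is classical, see~\cite{LS,HJ}.

\begin{thm}[Panejah, Kacnel'son, Logvinenko-Sereda]\label{thm:classical}
Let $1\le p<\infty$ and $b>0$. A measurable set $\omega\subset\RR^d$ is dominating for the functions in $L^p(\RR^d)$ with Fourier support in $[-b,b]^d$ if and only if, for some $\gamma,r>0$, it occupies at least the fraction $\gamma$ of every cube of side length $r$.
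\end{thm}

Kovrijkine~\cite{Ko} showed that the constant can be taken of the form $(C/\gamma)^{C(1+br)}$ with $C=C(d)$, and that this form cannot be improved.

On a compact set, the role of band-limited functions is played by the polynomials of degree at most $n$; see~\cite{Hu} for a recent study of this analogy. Their dominating sets were characterised on the sphere by Marzo and Ortega-Cerd\`a~\cite{MO}, and a constant of Kovrijkine's type was obtained there by Dicke and Veseli\'c~\cite{DV}. The ball and the simplex, with suitable weights, can be treated by lifting them to a sphere. Related results concern eigenfunction sums on closed manifolds~\cite{OP} and spectral subspaces on domains with Bernstein bounds that are uniform up to the boundary~\cite{ES}.

For polynomials on a general convex body there is no such uniformity. They vary on the scale $1/n$ in the interior and on the scale $1/n^2$ normal to the boundary. In tangential directions every intermediate scale can occur, depending on the shape of the boundary. Dubiner~\cite{Du} introduced a metric that records these scales. Dai and Prymak~\cite{DP} developed a variant of it on all convex bodies and used it to construct optimal meshes, that is, small finite sets that control the maximum norm.

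For measurable sets, the available estimates are mostly of Remez type and involve only the total measure of the set. If a fraction $\eps\le1/2$ of the volume is removed, the inequality of Brudnyi and Ganzburg~\cite{BG} bounds the loss in the maximum norm by $\exp(Cn\eps^{1/(2d)})$. This is attained by cones, and for smooth bodies it improves to $\exp(Cn\eps^{1/(d+1)})$, see~\cite{KS,Kr}; the one-dimensional problem is surveyed in~\cite[Section~6.4]{Go}. To our knowledge, neither the dominating sets nor the order of the Remez constant have been determined for a general convex body. We settle both questions here.

\subsection{A Logvinenko-Sereda theorem on convex bodies}

Throughout, $K\subset\RR^d$ is a compact convex set with non-empty interior, translated so that its centroid is the origin. The space of complex polynomials of total degree at most $n$ is denoted by $\Pi_n$, and $\|\cdot\|_\infty$ is the maximum norm on $K$.

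Let $\cL$ be the set of affine functions $\ell$ with $\ell\ge0$ on $K$ and $\ell(0)=1$. We put
\begin{equation}\label{eq:metric}
 \rho(x,y):=\max_{\ell\in\cL}\bigl|\sqrt{\ell(x)}-\sqrt{\ell(y)}\bigr|,
 \qquad
 B(x,r):=\{y\in K\colon\rho(x,y)\le r\}.
\end{equation}
This is an affine invariant normalisation of the metric in~\cite{DP}.

All $L^p$-norms refer to a measure on $K$ of the form
\[
 \mathrm{d}\mu=\phi^m\dd x,\qquad m\ge0,\qquad D:=d+m,
\]
where $\phi\colon K\to[0,\infty)$ is concave and not identically zero. The case $m=0$ is Lebesgue measure. For $\gamma\in(0,1]$ and $r>0$, a measurable set $\omega\subset K$ is called \emph{$(\gamma,r)$-thick in $K$} if
\[
 \mu(\omega\cap B(x,r))\ge\gamma\,\mu(B(x,r))\qquad\text{for all }x\in K.
\]
Our main result is the following.

\begin{thm}\label{thm:LS}
Let $\omega$ be $(\gamma,r)$-thick in $K$, and let $0<p\le\infty$ and $n\in\NN$. Then every $P\in\Pi_n$ satisfies
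\begin{equation}\label{eq:LS}
 \|P\|_{L^p(K)}\le
 \Bigl(\frac{24D}{\gamma}\Bigr)^{185nr+10^5d^{5/2}(1+D/p)}\|P\|_{L^p(\omega)}.
\end{equation}
\end{thm}

From now on, $c$ and $C$ denote positive constants that depend only on $d$, $m$ and $p$. In particular, they do not depend on $K$ or $\phi$. For finite $p$, thickness is also necessary.

\begin{thm}\label{thm:converse}
Let $0<p<\infty$, $n\in\NN$ and $A\ge1$. Suppose that a measurable set $\omega\subset K$ satisfies $\|P\|_{L^p(K)}\le A\|P\|_{L^p(\omega)}$ for all $P\in\Pi_n$. Then $\omega$ is $(cA^{-p}R^{-2D},R/n)$-thick in $K$ for some $R$ with $1\le R\le C(1+\log A)$.
\end{thm}

Together, the two theorems give the counterpart of Theorem~\ref{thm:classical}.

\begin{cor}\label{cor:char}
Let $0<p<\infty$, and let $\omega_n\subset K$, $n\in\NN$, be measurable. The following are equivalent:
\begin{enumerate}[(i)]
\item There is $A\ge1$ such that $\|P\|_{L^p(K)}\le A\|P\|_{L^p(\omega_n)}$ for all $n$ and all $P\in\Pi_n$.
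\item There are $\gamma,R>0$ such that $\omega_n$ is $(\gamma,R/n)$-thick in $K$ for all $n$.
\end{enumerate}
In particular, property~(i) does not depend on $p$.
\end{cor}

The dependence of~\eqref{eq:LS} on $\gamma$, $n$ and $r$ is the right one for each individual body.

\begin{thm}\label{thm:optimal}
Let $0<p\le\infty$, $0<r\le1$, $0<\gamma\le c$ and $nr\ge C$. Then there are a $(\gamma,r)$-thick set $\omega$ in $K$ and a non-zero $P\in\Pi_n$ with
\[
 \|P\|_{L^p(K)}\ge\gamma^{-cnr}\|P\|_{L^p(\omega)}.
\]
\end{thm}

\begin{rmk}
(a) Theorem~\ref{thm:converse} has no analogue for $p=\infty$. By Corollary~\ref{cor:Lipschitz} below, every relatively open set containing a $1/(200n)$-net of $(K,\rho)$ controls the maximum norm with constant $2$, however small its measure is.

(b) The numerical constants in~\eqref{eq:LS} have not been optimised. Unlike~\cite{MO} on the sphere, we do not treat all doubling measures.

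(c) The doubling property of the balls, the Lipschitz bound for polynomials, and the existence of needle polynomials are due to Dai and Prymak~\cite{DP}. We prove them again in the normalisation and with the constants needed here.
\end{rmk}

After some applications in Section~\ref{subsec:appl}, we prove the Bernstein-type inequality and construct the needle polynomials in Section~\ref{sec:bernstein}. Theorem~\ref{thm:LS} is proved in Section~\ref{sec:proof}, and the lower bounds in Section~\ref{sec:lower}. The appendices contain the elementary geometry of the metric and the verification of Example~\ref{ex:ridge}.

\subsection{Applications and examples}\label{subsec:appl}

\subsubsection{The Remez problem}
For $0<\eps\le1/2$ let
\[
 \cR_{n,p}(\eps):=\sup\biggl\{\frac{\|P\|_{L^p(K)}}{\|P\|_{L^p(K\setminus F)}}\colon
 P\in\Pi_n\setminus\{0\},\ F\subset K,\ \mu(F)\le\eps\mu(K)\biggr\}.
\]
The relevant geometric quantity is the radius of the largest ball that can be removed,
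\[
 r_\eps:=\sup\bigl\{r>0\colon\mu(B(x,r))\le\eps\mu(K)\text{ for some }x\in K\bigr\}.
\]

\begin{cor}\label{cor:Remez}
For all $0<p\le\infty$, $n\in\NN$ and $0<\eps\le1/2$ we have
\[
 c\,nr_\eps-C\le\log\cR_{n,p}(\eps)\le C(nr_\eps+1).
\]
\end{cor}

The doubling property in Lemma~\ref{lem:geometry} gives $0<r_\eps\le\sqrt{d+1}\,\eps^{1/(2D)}$. For $m=0$ this is the order of Brudnyi and Ganzburg.

For cones and smooth bodies, the known orders are attained by removing a cap and taking a Chebyshev polynomial of one linear form. One might expect this for every convex body, but it is false.

\begin{ex}\label{ex:ridge}
Let $d=3$, $m=0$, $p=\infty$, and
\[
 K=\bigl\{x\in\RR^3\colon(x_1^2+x_2^4)^{3/4}+x_3^2\le1\bigr\}.
\]
For all small $\eps$ and all $n$ we have $\log\cR_{n,\infty}(\eps)\ge cn\eps^{3/13}-C$. If the supremum in the definition of $\cR_{n,\infty}(\eps)$ is restricted to polynomials of the form $q(\xi\cdot x)$, then its logarithm is at most $Cn\eps^{1/4}$. The proof is given in Appendix~\ref{sec:example}.
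\end{ex}

\subsubsection{Degenerate elliptic operators}
The function $(a,b)\mapsto(\sqrt a-\sqrt b)^2$ is convex, so the maximum in~\eqref{eq:metric} may be restricted to the extreme points of $\cL$. On a simplex with barycentric coordinates $b_0,\dots,b_d$, this gives
\[
 \rho(x,y)=\sqrt{d+1}\,\max_i\bigl|\sqrt{b_i(x)}-\sqrt{b_i(y)}\bigr|.
\]
On the standard simplex, the Wright-Fisher type operator
\[
 H=-\sum_{i,j}\partial_i(x_i\delta_{ij}-x_ix_j)\partial_j
\]
acts on $\Pi_n\ominus\Pi_{n-1}$ as multiplication by $n(n+d)$, see~\cite{DX}. Its spectral subspace up to energy $\lambda$ therefore consists of polynomials of degree at most $\sqrt\lambda$. Theorem~\ref{thm:LS} then yields a spectral inequality from $(\gamma,r)$-thick sets with constant $(C/\gamma)^{C(1+r\sqrt\lambda)}$, and Theorem~\ref{thm:converse} shows that thickness in the metric $\rho$ is the appropriate hypothesis.

\section{Bernstein-type inequalities}\label{sec:bernstein}

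We use three facts from Lemma~\ref{lem:geometry} without further comment. Every $\ell\in\cL$ satisfies $0\le\ell\le d+1$ on $K$, the balls $B(x,r)$ are convex, and
\begin{equation}\label{eq:doubling}
 0<\mu(B(x,Ar))\le A^{2D}\mu(B(x,r))\qquad\text{for }A\ge1.
\end{equation}

\subsection{Growth along complex lines}

Let $q$ be a polynomial of degree at most $k$ in one variable. The Bernstein-Walsh inequality states that $|q(\sin w)|\le\ee^{k|\operatorname{Im}w|}\max_{[-1,1]}|q|$ for $w\in\CC$. Since $|\operatorname{Im}w|\le|\sin w|$, it implies
\begin{equation}\label{eq:BW}
 |q(z)|\le\ee^{k|z|}\max_{[-1,1]}|q|
 \qquad\text{and}\qquad
 |q(z)|\le\ee^{2k\sqrt{|z|}}\max_{[0,1]}|q|
\end{equation}
for all $z\in\CC$. The second bound is the first one applied to $q(z^2)$.

We transfer these bounds to $K$ along a family of inscribed parabolas, in the spirit of the inscribed ellipses of Sarantopoulos~\cite{Sa}.

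\begin{lemma}\label{lem:Bernstein}
Let $P\in\Pi_n$, $x,y\in K$ and $R\ge1$. Then
\[
 |P(x+\zeta(y-x))|\le\ee^{16nR\rho(x,y)}\|P\|_\infty
 \qquad\text{for all }\zeta\in\CC\text{ with }|\zeta|\le R.
\]
\end{lemma}

\begin{proof}
Put $r:=\rho(x,y)$. We may assume $r>0$. If $r>1/2$, the second bound in~\eqref{eq:BW}, applied on the segment $[x,y]$, gives the factor $\ee^{2n\sqrt R}\le\ee^{4nRr}$.

Let $r\le1/2$, and define
\[
 \Gamma(\tau,\sigma):=(1-3\tau^2-\sigma)x+\frac{\tau}{r}(y-x).
\]
We claim that $\Gamma(\tau,\sigma)\in K$ whenever $4\tau\in[-1,1]$ and $4\sigma-r^2\in[0,1]$. For such parameters, $s:=3\tau^2+\sigma$ lies in $[0,1/2]$. Let $\ell\in\cL$ and $a:=\ell(x)$. The definition of $\rho$ gives $|\ell(y)-a|\le r(2\sqrt a+r)$. Using $\ell(0)=1$, we obtain
\begin{align*}
 \ell(\Gamma(\tau,\sigma))
 &=(1-s)a+s+\frac{\tau}{r}(\ell(y)-a)\\
 &\ge\Bigl(\frac a2-2|\tau|\sqrt a+2\tau^2\Bigr)+(\tau^2-|\tau|r)+\sigma
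 \ge\sigma-\frac{r^2}{4}\ge0.
\end{align*}
As $K$ is the set where all $\ell\in\cL$ are non-negative, the claim follows.

The polynomial $P\circ\Gamma$ has degree at most $2n$ in $\tau$ and at most $n$ in $\sigma$. Applying~\eqref{eq:BW} in each variable yields
\[
 |P(\Gamma(\tau,\sigma))|\le\exp\bigl(8n|\tau|+2n\sqrt{|4\sigma-r^2|}\bigr)\|P\|_\infty,
 \qquad\tau,\sigma\in\CC.
\]
For $\tau=r\zeta$ and $\sigma=-3r^2\zeta^2$ we have $\Gamma(\tau,\sigma)=x+\zeta(y-x)$. The exponent is then at most $(8+2\sqrt{13})nRr\le16nRr$.
\end{proof}

\begin{cor}\label{cor:Lipschitz}
For $P\in\Pi_n$ and $x,y\in K$ we have $|P(x)-P(y)|\le100n\rho(x,y)\|P\|_\infty$.
\end{cor}

\begin{proof}
Only the case $0<16n\rho(x,y)\le1$ needs an argument. Take $R:=1/(16n\rho(x,y))$ in Lemma~\ref{lem:Bernstein}. The function $P(x+\zeta(y-x))-P(x)$ vanishes at $\zeta=0$ and is bounded by $2\ee\|P\|_\infty$ for $|\zeta|\le R$. By the Schwarz lemma, its modulus at $\zeta=1$ is at most $32\ee\,n\rho(x,y)\|P\|_\infty$.
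\end{proof}

\subsection{Needle polynomials}

Set $\kappa:=96d^2\sqrt{d+1}$.

\begin{lemma}\label{lem:needle}
For every $x\in K$ and $r>0$ there is a real polynomial $N_{x,r}$ of degree at most $\kappa/r$ such that $N_{x,r}(x)=1$ and
\begin{equation}\label{eq:needle}
 0\le N_{x,r}(y)\le\min\Bigl\{1,\frac{r}{\rho(x,y)}\Bigr\}\qquad\text{for all }y\in K.
\end{equation}
\end{lemma}

\begin{proof}
Write $\Delta:=\sqrt{d+1}$, so that $\rho\le\Delta$. For $0<s<\Delta$ we construct a polynomial $S_s$ of degree at most $48d^2\Delta/s$ with
\begin{equation}\label{eq:onescale}
 S_s(x)=1,\qquad0\le S_s\le1\text{ on }K,\qquad S_s\le\tfrac12\text{ on }K\setminus B(x,s).
\end{equation}
Then we may take for $N_{x,r}$ the product of the $S_{2^jr}$ over all integers $j\ge0$ with $2^jr<\Delta$. Indeed, the degrees sum to at most $\kappa/r$. Moreover, at a point $y$ with $\rho(x,y)>r$, at least $\log_2(\rho(x,y)/r)$ factors are at most $1/2$.

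\emph{Step 1: reduction to $d$ affine functions.} For $\ell\in\cL$ define the linear form
\[
 \lambda_\ell(v):=\frac{\ell(x+v)-\ell(x)}{s(\sqrt{\ell(x)}+s)}.
\]
These forms make up a compact set that spans the dual of $\RR^d$. Choose $\ell_1,\dots,\ell_d\in\cL$ that maximise $|\det(\lambda_{\ell_1},\dots,\lambda_{\ell_d})|$. By Cramer's rule, every $\lambda_\ell$ is a combination of the $\lambda_{\ell_i}$ with coefficients in $[-1,1]$.

Let $y\in K$, put $\delta_\ell:=|\sqrt{\ell(y)}-\sqrt{\ell(x)}|$, and suppose that $\delta_{\ell_i}\le s/(4d)$ for all $i$. For every $\ell\in\cL$ we have
\[
 \tfrac12\delta_\ell\bigl(\sqrt{\ell(x)}+\delta_\ell\bigr)\le|\ell(y)-\ell(x)|\le2\delta_\ell\bigl(\sqrt{\ell(x)}+\delta_\ell\bigr).
\]
The upper bound gives $|\lambda_{\ell_i}(y-x)|\le1/(2d)$ for all $i$. Hence $|\lambda_\ell(y-x)|\le1/2$ for all $\ell$, and the lower bound gives $\delta_\ell\le s$. Thus, for every $y\in K\setminus B(x,s)$ there is an $i$ with $\delta_{\ell_i}>s/(4d)$.

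\emph{Step 2: one variable.} Let $k$ be the smallest odd integer with $k\ge23d\Delta/s$, so that $k-1\le24d\Delta/s$. With the Chebyshev polynomial $T_k$, put
\[
 \Phi(u):=\Bigl(\frac{T_k(v)}{kv}\Bigr)^2,\qquad v=\frac{u}{2\Delta}.
\]
This is an even polynomial of degree $2(k-1)$ with $\Phi(0)=1$. From $|T_k(\sin\theta)|=|\sin k\theta|$ we see that $0\le\Phi\le1$ on $[-2\Delta,2\Delta]$ and that $\Phi(u)\le1/8$ for $s/(4d)\le|u|\le2\Delta$.

For $a\in[0,\Delta^2]$, the expression
\[
 F_a(b):=\frac{\Phi(\sqrt b-\sqrt a)+\Phi(\sqrt b+\sqrt a)}{1+\Phi(2\sqrt a)}
\]
is a polynomial in $b$ of degree at most $k-1$ with $F_a(a)=1$. On $[0,\Delta^2]$ it takes values in $[0,2]$, and it is at most $1/4$ where $|\sqrt b-\sqrt a|\ge s/(4d)$. Hence $q_a:=F_a(2-F_a)$ takes values in $[0,1]$ there, equals $1$ at $a$, and is at most $1/2$ where $|\sqrt b-\sqrt a|\ge s/(4d)$.

By Step~1, the polynomial $S_s(y):=\prod_{i=1}^dq_{\ell_i(x)}(\ell_i(y))$ satisfies~\eqref{eq:onescale}. Its degree is at most $2d(k-1)\le48d^2\Delta/s$.
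\end{proof}

Let $q\ge2D+1$. Splitting into the shells $B(x,2^{j+1}r)\setminus B(x,2^jr)$, $j\ge1$, and using~\eqref{eq:doubling}, we find
\begin{equation}\label{eq:tail}
 \int_{K\setminus B(x,2r)}\Bigl(\frac{r}{\rho(x,y)}\Bigr)^{q}\dd\mu(y)
 \le\sum_{j\ge1}2^{j(2D-q)}\mu(B(x,2r))
 \le2^{2D+1-q}\mu(B(x,2r)).
\end{equation}
In particular,
\begin{equation}\label{eq:kernel}
 \int_K\min\Bigl\{1,\frac{r}{\rho(x,y)}\Bigr\}^{q}\dd\mu(y)\le2\cdot4^D\mu(B(x,r)).
\end{equation}

\section{Proof of Theorem~\ref{thm:LS}}\label{sec:proof}

We first show that a polynomial is not too small on most of a ball centred at one of its maximum points. We then produce such points by multiplying with needle polynomials.

\subsection{The local estimate}

We need the following result of Kovrijkine~\cite[Lemma~1]{Ko}, with the explicit constants given by Egidi and Seelmann~\cite[Lemma~3.4]{ES}.

\begin{lemma}\label{lem:Kovrijkine}
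Let $f$ be holomorphic in a neighbourhood of $\{|\zeta|\le4\}$ with $|f(0)|\ge1$, and let $M_f:=\max_{|\zeta|\le4}|f(\zeta)|$. For every measurable $T\subset[0,1]$ of positive Lebesgue measure $|T|$,
\[
 \max_{[0,1]}|f|\le\Bigl(\frac{12}{|T|}\Bigr)^{2\log M_f/\log2}\sup_T|f|.
\]
\end{lemma}

As in~\cite{BG} and~\cite[Lemma~3.5]{ES}, we apply it on a suitable segment in a convex set.

\begin{lemma}\label{lem:local}
Let $Q\ne0$ be a polynomial of degree at most $k$, where $k>0$ is real, and let $x\in K$ satisfy $|Q(x)|=\|Q\|_\infty$. For $r>0$ and $\beta\in(0,1]$, the set
\[
 G:=\Bigl\{y\in B(x,r)\colon|Q(y)|<\Bigl(\frac{\beta}{12D}\Bigr)^{185kr}\|Q\|_\infty\Bigr\}
\]
satisfies $\mu(G)<\beta\mu(B(x,r))$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:ray} there is $y\in B(x,r)$ such that
\[
 T:=\{t\in[0,1]\colon x+t(y-x)\in G\}
\]
has measure at least $\beta/D$. The polynomial $f(\zeta):=Q(x+\zeta(y-x))/Q(x)$ satisfies $f(0)=1$, and Lemma~\ref{lem:Bernstein} with $R=4$ gives $\log M_f\le64kr$. Hence Lemma~\ref{lem:Kovrijkine} yields
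\[
 1\le\Bigl(\frac{12D}{\beta}\Bigr)^{128kr/\log2}\Bigl(\frac{\beta}{12D}\Bigr)^{185kr}.
\]
This is impossible since $128/\log2<185$.
\end{proof}

\subsection{Good balls}

The constant in Lemma~\ref{lem:local} depends on $k$ and $r$ only through $kr$. Multiplying by a fixed power of $N_{z,r}$ raises this product by a bounded amount. In this way every point $z$ is assigned a good ball, and no covering of $K$ is needed.

\begin{proof}[Proof of Theorem~\ref{thm:LS}]
We may assume $P\ne0$. For $p=\infty$, apply Lemma~\ref{lem:local} to $Q=P$ with $k=n$ and $\beta=\gamma$. By thickness, $(\omega\cap B(x,r))\setminus G$ has positive measure, which gives~\eqref{eq:LS}.

Let $p<\infty$, and set
\[
 M:=\Bigl\lceil\frac{2D+1}{p}\Bigr\rceil,\qquad
 \Lambda:=\Bigl(\frac{24D}{\gamma}\Bigr)^{185(nr+M\kappa)}.
\]
Fix $z\in K$ and put $Q:=N_{z,r}^MP$. Its degree is at most $k:=n+M\kappa/r$, and $|P(z)|=|Q(z)|\le\|Q\|_\infty$. Let $x$ be a maximum point of $|Q|$ on $K$. By Lemma~\ref{lem:local} with $\beta=\gamma/2$ and by thickness, $|Q|\ge\Lambda^{-1}\|Q\|_\infty$ on a subset of $\omega\cap B(x,r)$ of measure at least $\frac\gamma2\mu(B(x,r))$. Therefore,
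\[
 |P(z)|^p\le\frac{2\Lambda^p}{\gamma\,\mu(B(x,r))}\int_{\omega\cap B(x,r)}N_{z,r}^{Mp}|P|^p\dd\mu.
\]
For $y\in B(x,r)$ we have $B(y,r)\subset B(x,2r)$, so that $\mu(B(y,r))\le4^D\mu(B(x,r))$. Together with~\eqref{eq:needle}, this gives
\[
 |P(z)|^p\le\frac{2\cdot4^D\Lambda^p}{\gamma}
 \int_\omega\min\Bigl\{1,\frac{r}{\rho(z,y)}\Bigr\}^{Mp}\frac{|P(y)|^p}{\mu(B(y,r))}\dd\mu(y).
\]
The point $x$ no longer appears. We integrate over $z\in K$ and use Tonelli's theorem and~\eqref{eq:kernel} to obtain
\[
 \|P\|_{L^p(K)}^p\le\frac{4\cdot16^D}{\gamma}\Lambda^p\|P\|_{L^p(\omega)}^p
 \le\Bigl(\frac{24D}{\gamma}\Bigr)^{2D}\Lambda^p\|P\|_{L^p(\omega)}^p.
\]
Finally, $M\le1+3D/p$ and $\kappa\le136d^{5/2}$, so that
\[
 185M\kappa+\frac{2D}{p}\le10^5d^{5/2}\Bigl(1+\frac Dp\Bigr).\qedhere
\]
\end{proof}

\section{Necessity and optimality}\label{sec:lower}

All three lower bounds rest on one observation. Let $P\in\Pi_n$ with $|P(x)|=\|P\|_\infty=1$. By Corollary~\ref{cor:Lipschitz} we have $|P|\ge1/2$ on $B(x,1/(200n))$. Hence~\eqref{eq:doubling} gives, for $0<p<\infty$ and $ns\ge1$,
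\begin{equation}\label{eq:peak}
 \|P\|_{L^p(K)}^p\ge2^{-p}(200ns)^{-2D}\mu(B(x,s)).
\end{equation}

\subsection{Necessity of thickness}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Choose $M\in\NN$ with $M\le C(1+\log A)$ such that
\[
 2^{2D+1-Mp}\le\gamma:=\tfrac12(2A)^{-p}(400M\kappa)^{-2D}.
\]
This is possible since the left-hand side decays exponentially in $M$, and it forces $Mp\ge2D+1$. Put $r:=M\kappa/n$.

For $x\in K$, the polynomial $P:=N_{x,r}^M$ belongs to $\Pi_n$ and satisfies $P(x)=\|P\|_\infty=1$. Write $B:=B(x,2r)$. From~\eqref{eq:peak} with $s=2r$, the hypothesis, and~\eqref{eq:tail}, we get
\[
 2\gamma\mu(B)\le A^{-p}\|P\|_{L^p(K)}^p\le\|P\|_{L^p(\omega)}^p\le\mu(\omega\cap B)+\gamma\mu(B).
\]
Thus $\omega$ is $(\gamma,R/n)$-thick in $K$ with $R=2M\kappa$.
\end{proof}

In the proof just given, $M$ and $\gamma$ do not depend on $n$. So it also shows that (i) implies (ii) in Corollary~\ref{cor:char}. The other implication is Theorem~\ref{thm:LS}.

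\subsection{Optimality of the constant}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Let $X\subset K$ be a maximal set with mutual distances larger than $r/2$. It is finite by compactness, and every point of $K$ lies within distance $r/2$ of $X$.

\emph{Step 1: a polynomial of degree at most $C/r$ that vanishes on $X$.} The balls $B(y,r/4)$, $y\in X$, are disjoint. Let $x,y\in X$ and $j\ge1$ with $\rho(x,y)\le2^{j+1}r/4$. Then
\[
 B(y,r/4)\subset B(x,2^{j+2}r/4)\subset B(y,2^{j+3}r/4).
\]
By~\eqref{eq:doubling}, for given $x$ there are thus at most $2^{2D(j+3)}$ such points $y$. With $M:=\lceil8D+2\rceil$, it follows from~\eqref{eq:needle} that
\[
 \sum_{y\in X\setminus\{x\}}N_{x,r/4}(y)^M\le\sum_{j\ge1}2^{2D(j+3)-jM}\le\frac13.
\]
So the matrix $(N_{x,r/4}(y)^M)_{x,y\in X}$ is strictly diagonally dominant, and the polynomials $N_{x,r/4}^M$, $x\in X$, are linearly independent.

Let $\nu:=\lfloor4M\kappa/r\rfloor+1$, so that $4M\kappa\le\nu r\le5M\kappa$. We have shown $\#X\le\dim\Pi_{\nu-1}<\dim\Pi_\nu$. Hence there is $Q\in\Pi_\nu$ with $Q=0$ on $X$ and $\|Q\|_\infty=|Q(x_*)|=1$ for some $x_*\in K$.

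\emph{Step 2: the thick set.} Put $t:=1000M\kappa\gamma^{1/(2D)}$. For $\gamma\le c$ we have $t\le\gamma^{1/(4D)}\le1/2$. Define
\[
 \omega:=\{y\in K\colon|Q(y)|\le t\},\qquad s:=\frac{t}{100\nu}\le\frac r2.
\]
Given $x\in K$, pick $y\in X$ with $\rho(x,y)\le r/2$. Corollary~\ref{cor:Lipschitz} gives $B(y,s)\subset\omega\cap B(x,r)$, and we also have $B(x,r)\subset B(y,2r)$. By~\eqref{eq:doubling}, the density of $\omega$ in $B(x,r)$ is therefore at least $(s/(2r))^{2D}\ge\gamma$.

\emph{Step 3: the polynomial.} Let $j:=\lfloor n/(2\nu)\rfloor$, so that $j\ge cnr$ for $nr\ge C$. For $p=\infty$, take $P:=Q^j$. Then $\|P\|_{L^\infty(\omega)}\le t^j\|P\|_\infty$, as required.

For $p<\infty$, take $P:=N_{x_*,r}^{M'}Q^j$ with $M':=\lceil(2D+1)/p\rceil$. This belongs to $\Pi_n$ once $nr\ge2M'\kappa$. By~\eqref{eq:kernel} and~\eqref{eq:peak},
\[
 \|P\|_{L^p(\omega)}^p\le2\cdot4^Dt^{jp}\mu(B(x_*,r))\le C(nr)^{2D}t^{jp}\|P\|_{L^p(K)}^p.
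\]
Since $t\le1/2$ and $j\ge cnr$, the last factor in front of the norm is at most $t^{jp/2}\le\gamma^{jp/(8D)}$ for $nr\ge C$. This proves the claim.
\end{proof}

\subsection{The Remez constant}

\begin{proof}[Proof of Corollary~\ref{cor:Remez}]
For the upper bound, put $r:=2r_\eps$. Every ball of radius $r$ has measure larger than $\eps\mu(K)$. Let $x\in K$. If $B(x,4r)\ne K$, then by continuity there is $y\in K$ with $\rho(x,y)=3r$, and $B(x,4r)$ contains the disjoint balls $B(x,r)$ and $B(y,r)$. In either case, $\mu(B(x,4r))\ge2\eps\mu(K)$. Hence $K\setminus F$ is $(1/2,8r_\eps)$-thick whenever $\mu(F)\le\eps\mu(K)$, and Theorem~\ref{thm:LS} applies.

For the lower bound, put $r:=r_\eps/4$ and choose $x\in K$ such that $F:=B(x,2r)$ satisfies $\mu(F)\le\eps\mu(K)$. Let $M:=\lfloor nr/\kappa\rfloor$ and $P:=N_{x,r}^M\in\Pi_n$. For $p=\infty$, we get $\cR_{n,\infty}(\eps)\ge2^M$ from~\eqref{eq:needle}. For $p<\infty$ and $Mp\ge2D+1$, the bounds~\eqref{eq:tail} and~\eqref{eq:peak} give
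\[
 \cR_{n,p}(\eps)^p\ge2^{Mp-2D-1-p}(400nr)^{-2D},
\]
which implies the claim. If $Mp<2D+1$, then $nr_\eps\le C$, and the claim follows from $\cR_{n,p}(\eps)\ge1$.
\end{proof}

\appendix

\section{Auxiliary material}

\begin{lemma}\label{lem:geometry}
Every $\ell\in\cL$ satisfies $0\le\ell\le d+1$ on $K$, and $\rho$ is a metric that induces the Euclidean topology on $K$. Its balls are convex and satisfy~\eqref{eq:doubling}.
\end{lemma}

\begin{proof}
Since the centroid is the origin, we have $-K\subset dK$, see~\cite{Sch}. For $x\in K$ this gives $0\le\ell(-x/d)=1-(\ell(x)-1)/d$, that is, $\ell(x)\le d+1$.

The set $\cL$ consists of the functions $1-\xi\cdot x$ with $\xi$ in the polar body of $K$, which is a compact neighbourhood of the origin. So $\rho$ is a continuous metric on the compact set $K$, and it induces the Euclidean topology. The ball $B(x,r)$ is the intersection of $K$ with the slabs
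\[
 \max\{\sqrt{\ell(x)}-r,0\}^2\le\ell\le(\sqrt{\ell(x)}+r)^2,\qquad\ell\in\cL,
\]
and is therefore convex.

The function $b\mapsto(\sqrt b-\sqrt a)^2$ is convex and vanishes at $a$. Hence
\[
 \rho(x,x+t(y-x))\le\sqrt t\,\rho(x,y)\qquad\text{for }t\in[0,1].
\]
With $t=A^{-2}$, the map $y\mapsto x+t(y-x)$ thus sends $B(x,Ar)$ into $B(x,r)$. Its Jacobian is $t^d$, and $\phi(x+t(y-x))\ge t\phi(y)$ by concavity. This gives $\mu(B(x,r))\ge t^D\mu(B(x,Ar))$. For large $A$ we have $B(x,Ar)=K$, so all balls have positive measure.
\end{proof}

\begin{lemma}\label{lem:ray}
Let $G\subset B(x,r)$ be a Borel set with $\mu(G)\ge\beta\mu(B(x,r))$. Then there is $y\in B(x,r)$ such that $T:=\{t\in[0,1]\colon x+t(y-x)\in G\}$ satisfies $|T|\ge\beta/D$.
\end{lemma}

\begin{proof}
Write both measures in polar coordinates around $x$. Since $B(x,r)$ is convex, each ray from $x$ meets it in a segment $[x,y]$. For at least one of these segments, the function $g(t):=t^{d-1}\phi(x+t(y-x))^m$ satisfies
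\[
 \int_Tg\dd t\ge\beta\int_0^1g\dd t>0.
\]
It suffices to show that $\int_0^1g\dd t\ge D^{-1}\sup g$. For $D=1$ we have $g=1$. For $D>1$, the function $h:=g^{1/(D-1)}$ is a weighted geometric mean of non-negative concave functions and hence concave. For each $t_0\in[0,1]$ it lies above the tent function with height $h(t_0)$ at $t_0$. This gives $\int_0^1h^{D-1}\dd t\ge h(t_0)^{D-1}/D$.
\end{proof}

\section{Proof of the assertions in Example~\ref{ex:ridge}}\label{sec:example}

Let $u(x_1,x_2):=(x_1^2+x_2^4)^{3/4}$. This function is strictly convex, continuously differentiable, and smooth away from the origin. It satisfies $u(\lambda^2x_1,\lambda x_2)=\lambda^3u(x_1,x_2)$ for $\lambda>0$. Thus $K$ is a symmetric, strictly convex body with $C^1$-boundary.

\subsection{The lower bound}
Let $e:=(0,0,1)$, $r\le1$ and $x\in B(e,r)$. The functions $1-x_3$ and $1-x_2$ belong to $\cL$, so $1-x_3\le r^2$ and $|x_2|\le3r$. Moreover, $|x_1|^{3/2}\le1-x_3^2\le2r^2$. Hence $B(e,r)$ has volume at most $Cr^{2+1+4/3}=Cr^{13/3}$. This gives $r_\eps\ge c\eps^{3/13}$, and Corollary~\ref{cor:Remez} applies.

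\subsection{Polynomials of one linear form}
Away from $\pm e$, the Gauss curvature of $\partial K$ equals
\[
 \frac{2\,\nabla u\cdot\operatorname{adj}(\nabla^2u)\nabla u+4x_3^2\det\nabla^2u}{(|\nabla u|^2+4x_3^2)^2}.
\]
Under the above scaling, $\det\nabla^2u$ is homogeneous of degree $0$ and $\nabla u\cdot\operatorname{adj}(\nabla^2u)\nabla u$ is homogeneous of degree $3$. The denominator is bounded away from zero on $\partial K$. So the curvature is bounded.

Let $S$ be a planar section of $K$ at distance $h$ from the nearer parallel supporting plane. We claim that its area satisfies $|S|\ge ch$, and we use Alexandrov's gradient image argument to see this. By strict convexity and compactness, there is $h_0>0$ such that for $h\le h_0$ the cap over $S$ is bounded by the graph of a convex $C^1$-function $g$ on $S$ with
\[
 |\nabla g|\le1,\qquad g=h\text{ on }\partial S,\qquad\min g=g(z)=0.
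\]
The curvature bound gives $\det\nabla^2g\le C$ outside a finite set. Hence $\nabla g(S)$ has area at most $C|S|$.

On the other hand, let $v\cdot(y-z)\le h$ for all $y\in S$. Then $g(y)-v\cdot(y-z)$ attains its minimum in the interior of $S$, so $v\in\nabla g(S)$. Thus $\nabla g(S)$ contains $h$ times the polar of $S-z$. By Mahler's inequality in the plane, this set has area at least $ch^2/|S|$. The claim follows for $h\le h_0$. For larger $h$ it follows because the areas of parallel sections of a symmetric convex body increase towards the centre.

Now let $P(x)=q(\xi\cdot x)$ with $|\xi|=1$ and $\deg q\le n$, and let $F\subset K$ have volume at most $\eps|K|$. Let $J$ be the set of those $t$ in the interval $\{\xi\cdot x\colon x\in K\}$ for which $|q(t)|>\|P\|_{L^\infty(K\setminus F)}$. Up to a null set, $F$ contains all sections $\{x\in K\colon\xi\cdot x=t\}$ with $t\in J$. The claim therefore gives $c|J|^2\le\eps|K|$. For small $\eps$, the classical Remez inequality on an interval now yields
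\[
 \|P\|_\infty\le\exp\bigl(Cn\sqrt{|J|}\bigr)\|P\|_{L^\infty(K\setminus F)}
 \le\exp\bigl(Cn\eps^{1/4}\bigr)\|P\|_{L^\infty(K\setminus F)}.
\]

\end{document}
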